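# The fibres of the singular weight map for the even unimodular lattice of signature (2,10)

Claude

*Autonomous unpublished manuscript*

## Introduction

Theta constants map the Satake compactification of the Siegel modular variety of level (4,8) injectively into projective space, and they embed its interior [Ig2]. Igusa found in [Ig3] that from genus six on they do not embed the whole compactification.

Freitag and Salvati Manni [FS1] constructed an orthogonal counterpart, building on Borcherds' liftings [Bo] and on Kondo's work on Enriques surfaces [Ko1]. Let $X$ be the Baily–Borel compactification of the level two modular variety of $\mathrm{II}_{2,10}$. It carries a 715-dimensional space of modular forms of the singular weight 4, with an irreducible subspace of dimension 714. Their main theorem says that the 715 forms define a finite birational map. In [FS2] they identified these forms with theta series and proposed, as an optimistic conjecture, that they generate the ring of modular forms of weight divisible by 4. The map would then be a closed embedding. We know of no result on its fibres that goes beyond birationality.

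In this paper we determine all fibres and all points of immersion (Theorem 8.1). The answer is the same for the 714 forms and for the 715 forms. The map is an immersion at every interior point, singular or not, and at no boundary point. It is injective with one finite set of exceptions: the points orthogonal to a root lattice $D_{10}$ are identified in pairs. So we obtain the exact normal locus of the image, and the conjecture on generation is false.

The proof uses the K3 surfaces with a section of order two studied by van Geemen and Sarti [GS]. Certain of the modular forms are bracket products of the eight reducible fibres. This extends the description by Kondo [Ko2] and Koike [Koi] from a five-dimensional ball to the whole domain. Quadratic expressions in the other forms determine seven rational elliptic surfaces, and from these we recover the K3 surface. The geometric relation between the two kinds of surfaces also occurs in [CM]. What remains is a question on reflection groups over $\mathbb F_2$. The use of stars avoiding given roots goes back to [Ko1], and the use of vanishing theta constants at the boundary to [Ig3].

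We use nothing from §§9, 10 of [FS1]. The proof of birationality there starts from the points with root lattice $A_2\oplus E_8$. The arXiv version treats these as smooth points, but they are singular (Lemma 1.2).

## 1. Additive lifts and root lattices

Let $L=\mathrm{II}_{2,10}$ and $\Gamma=\mathrm O^+(L)$. The space $V=L/2L$ carries the quadratic form $q(x)=(x,x)/2$. Reduction, denoted by a bar, maps $\Gamma$ onto $G=\mathrm O(V)$ with kernel $\Gamma[2]$. We write $\mathcal H$ for the ten-dimensional domain, $\tilde{\mathcal H}\subset L\otimes\mathbb C$ for the cone over it, and $X$ for the Baily–Borel compactification of $\mathcal H/\Gamma[2]$.

Roots have norm $-2$. A vector $s\in V$ is isotropic if $q(s)=0$. An anisotropic $s$ defines the reflection $\sigma_s(x)=x+(x,s)s$. A subspace equal to its orthogonal complement is called Lagrangian. A *star* is a coset of a five-dimensional totally isotropic subspace that consists of anisotropic vectors. Equivalently, it is the set of anisotropic vectors of a Lagrangian on which $q\ne0$. For a totally isotropic $A\subset V$ put
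$$N_A=\{x/\sqrt2:\ x\in L,\ \bar x\in A\}.$$
This is an even lattice with discriminant group $A^\perp/A$.

We use the following facts from [Bo, Theorem 14.3] and [FS1, §§3, 4, 5, 8].

1. The functions $C:V\to\mathbb C$ invariant under the Weil representation form a 715-dimensional space. It is spanned by the characteristic functions $\chi_M$ of the maximal totally isotropic subspaces. The additive lift maps it injectively and equivariantly onto a space $\mathcal V^+$ of forms of weight 4 for $\Gamma[2]$. Their Fourier coefficients are supported on isotropic vectors. The functions with $C(0)=0$ give a subspace $\mathcal V$ of dimension 714.
2. The zero-dimensional cusps correspond to the non-zero isotropic $\alpha\in V$. If $C(0)=0$, the value of the lift at $\alpha$ is $C(\alpha)$, up to a fixed non-zero factor.
3. The subspace underlying a star $S$ lies in two maximal totally isotropic subspaces $M,M'$. They are interchanged by $\sigma_s$ for each $s\in S$. The lift of $\chi_M-\chi_{M'}$ is the *star form* of $S$. It has simple zeros along $r^\perp$ for the roots with $\bar r\in S$, and no other zeros.
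4. The lift $F_A$ of $\sum_{M\supset A}\chi_M$ is also an additive lift for $N_A$. It depends only on this lattice and is invariant under $\mathrm O^+(N_A)$.

**1.1 Lemma.** *The values of a form in $\mathcal V$ can be prescribed at any 15 zero-dimensional cusps.*

*Proof.* By [FS1, §4] there is a Weil invariant $C_\alpha$ with value 16 at $0$, value $-16$ at $\alpha$, value 1 at the isotropic $\beta$ with $(\alpha,\beta)=1$, and value 0 elsewhere. The $G$-invariant one, $C_0$, has value 33 at $0$ and 1 at the other isotropic vectors. So $33C_\alpha-16C_0$ vanishes at $0$, equals $-544$ at $\alpha$, and equals $17$ or $-16$ at the other cusps. The resulting $15\times15$ matrix is diagonally dominant. □

### The root lattice of a point

For $z\in\tilde{\mathcal H}$ let $R=\bigoplus R_i$ be the lattice generated by the roots orthogonal to $z$, decomposed into irreducible components. Let $W=\prod W_i$ be its Weyl group, and let $\Delta=\bigcup\Delta_i\subset V$ be the set of classes of its roots.

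By [Lo] (see [HU, §§3, 4]), $\tilde{\mathcal H}/\Gamma$ is the smooth variety of Weierstrass models
$$y^2=x^3+(t_4w^4+t_{10}w^3+\dots+t_{28})x+(w^7+t_{12}w^5+t_{18}w^4+\dots+t_{42})$$
with at most rational double points. Here $t_k$ has weight $k$, the fibre at infinity is of type $\mathrm{II}^*$, and the $R_i$ belong to the singular points of the affine surface.

**1.2 Lemma.** *a) The stabilizer of $z$ in $\Gamma$ is $W$, and $R$ is primitive in $L$.*

*b) The stabilizer of $[z]\in\mathcal H$ in $\Gamma[2]$ is generated by $-1$ and, if $R$ has a component $E_8$, by $-1_{E_8}$.*

*c) Suppose that $\gamma z=iz$ for some $\gamma\in\Gamma$. Then $\Theta=(\gamma-1)\bar R^\perp$ is totally isotropic, of dimension $\frac12\dim\bar R^\perp>0$. Moreover $\gamma$ stabilizes at most one component of $R$, and that component has type $A_1$, $D_{2k}$, $E_7$ or $E_8$.*

*Proof.* a) The quotient is smooth, so the stabilizer is generated by reflections. As $L$ is unimodular, these belong to roots. A fibre $\mathrm{II}^*$ excludes torsion sections, so $R$ is primitive.

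b) An element of finite order in $\Gamma[2]$ is an involution, and $L$ is the sum of its eigenlattices. These are unimodular, so the one orthogonal to $z$ is $0$ or $E_8$.

c) We have $-\gamma^2\in W$. So $\gamma$ makes $R^\perp$ a $\mathbb Z[i]$-module, and $\Theta=(1+i)R^\perp/2R^\perp$. On the discriminant group of a stable component, $\gamma$ has square $-1$; this leaves the listed types. Finally $t_k=0$ for $k\equiv2\bmod4$, and $\gamma^{\pm1}$ is induced modulo $W$ by $(x,y,w)\mapsto(-x,iy,-w)$. This fixes only one affine fibre. □

In case c) we say that *$\gamma$ exists*. Let $G_z$ be $\bar W\cup\bar\gamma\bar W$ if $\gamma$ exists and $\bar W$ otherwise. It is contained in
$$H=\{h\in G:\ F(hz)=F(z)\text{ for all }F\in\mathcal V\}.$$

By a), $\bar R=\bigoplus R_i/2R_i$. We identify $\bar A_{m-1}$ with the even subsets of $m$ letters, and likewise $\bar D_m/\langle v\rangle$, where $v$ is the class of $2e_1$. The *weight* of a vector is the size of its subset. The radical $\bar R_i\cap\bar R_i^\perp$ has dimension 2 for $D_{2k}$, dimension 1 for $A_{2k-1}$, $D_{2k+1}$, $E_7$, and is zero otherwise. It contains anisotropic vectors only for $A_1,A_5,A_9,D_6,D_{10},E_7$.

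If $R=D_{10}$ we call $[z]$ a *$D_{10}$-point*. Then $R^\perp$ has an orthogonal basis $h_1,h_2$ of norm 2, and we may take $z=h_1+ih_2$. The lattice $L$ is obtained by adjoining $\frac12(h_1+\sum e_j)$ and $e_1+\frac12(h_1+h_2)$. We have $\bar R^\perp=\{0,v,s,s+v\}$ with $s=\bar h_1$. Here $\gamma$ exists and interchanges $s$ and $s+v$.

## 2. Subspaces and stars that avoid roots

For a vector or subspace $Y$ of $V$, let $R_Y$ be the system of roots of $R$ whose classes are orthogonal to $Y$. We call the types $A_8,A_9,A_{10},D_9,D_{10},E_6,E_7,E_8$ *big*. At most one component of $R$ is big.

**2.1 Definition.** *A non-zero isotropic $\alpha$ is **tame** if $R_\alpha$ has no big component. A three-dimensional totally isotropic $A$ is **admissible** if $R_A$ contains no $A_2$ and $A$ does not lie in $\bar R_i$ for a component of type $E_7$ or $E_8$.*

Tame vectors always exist. In a big component of type $A$ or $D$ the vectors of weight four are tame, and in one of type $E$ all non-zero isotropic vectors are tame. For $E_6,A_8,A_9,A_{10}$, the number of linear functionals on $\bar R_i$ that violate tameness is $1,1,11,67$ respectively.

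**2.2 Lemma.** *Every tame vector $\alpha$ lies in an admissible subspace.*

*Proof.* Take a vector of weight four in each component of $R_\alpha$ of type $A_4,\dots,A_7$ or $D_5,\dots,D_8$, and let $\beta$ be their sum. If there is no such component, take any isotropic $\beta\in\alpha^\perp\setminus\langle\alpha\rangle$. If $R_1$ is $E_7$ or $E_8$ and $\alpha\in\bar R_1$, add to $\beta$ a non-zero isotropic vector of $\bar R_1^\perp$. Then $p=\langle\alpha,\beta\rangle$ is a totally isotropic plane, and $R_p$ has only components $A_1,A_2,A_3,D_4$.

Suppose $k$ of these components are different from $A_1$. Choose a root in each and form the sum $\delta\in p^\perp/p$. No $A_2$ in $R_p$ is orthogonal to $\delta$. If $k>0$ is even, $\delta$ is isotropic and we take $A=\langle p,\delta\rangle$. If $k=0$, any isotropic vector will do.

Let $k$ be odd. The image of each of the $k$ components in $p^\perp/p\cong\mathbb F_2^8$ is an anisotropic plane plus a totally isotropic radical. The orthogonal complement of the $k$ planes is of minus type. It contains the totally isotropic span $Z$ of the radicals, and there $Z^\perp/Z$ is again of minus type. So some anisotropic vector is orthogonal to all $k$ components. We add it to $\delta$. □

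**2.3 Lemma.** *a) If $R$ has no component $E_8$, then for each $i$ some star meets $\Delta$ in a single element, which lies in $\Delta_i$.*

*b) If $R_1=E_8$, some star meets $\Delta$ in exactly two elements, both in $\Delta_1$.*

*c) If $R=D_{10}$, every star containing $s$ meets $\Delta$.*

*Proof.* a) Let $r\in\Delta_i$ and let $\alpha$ be isotropic with $(\alpha,r)=1$. Let $n$ be the number of $r'\in\Delta\setminus\{r\}$ with $(r',r)=0$ and $(r',\alpha)=1$. Each maximal totally isotropic $M\subset\langle\alpha,r\rangle^\perp$ gives a star $r+M$. Besides $r$, only those $n$ roots can occur in it, and each occurs for the fraction $31/527=1/17$ of all $M$. So it suffices to achieve $n\le16$.

For $R_i=A_m,D_m,E_6,E_7$, choose $\alpha$ orthogonal to the other components and cutting out $A_{m-1},D_{m-1},D_5,E_6$ in $R_i$. Then $n=0,1,5,10$ respectively. It remains to make $\alpha$ isotropic. Adding a vector of $\bar R^\perp$ does this, unless $\bar R^\perp\subset\bar R$. So assume $\bar R^\perp\subset\bar R$ and $q(\alpha)=1$.

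Adding a root $r'$ orthogonal to $r$ and $\alpha$ makes $\alpha$ isotropic. It raises $n$ by at most $2(k-1)$ or $4(k-2)$ if $r'$ lies in a component $A_k$ or $D_k$ of $R_r$.

- If $R_i$ has rank at least 6, take $r'$ in another component. The increase is at most 8, and at most 4 when $R_i=E_7$. If there is no other component, then $R=D_{10}$ and $\alpha=e_1+\frac12(h_1+h_2)$ works.
- If $R_i$ has rank 3, 4 or 5, take $r'$ in $R_i$. The increase is at most 4.
- If $R_i$ has rank at most 2, take $r'$ in another component of type $A_k$, or $D_k$ with $k\le6$. If there is none, $\bar R^\perp\subset\bar R$ forces the rest of $R$ to be $D_8$ or $D_9$. Its orthogonal complement in $V$ is a hyperbolic plane plus an isotropic radical. It contains $r$, and therefore an isotropic $\alpha$ with $(\alpha,r)=1$. Then $n=0$.

b) Let $r_1,r_2\in\Delta_1$ be distinct and orthogonal. Inside $\bar E_8$, the quotient $\langle r_1,r_2\rangle^\perp/\langle r_1,r_2\rangle$ is a symplectic space of dimension four. The graph of an isometry from it onto $\bar E_8^\perp$ gives a Lagrangian of $V$. This meets $\bar E_8$ in $\langle r_1,r_2\rangle$ and meets $\bar E_8^\perp$ trivially.

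c) Let $\Lambda\ni s$ be Lagrangian. The image of $\Lambda\cap\bar R$ in $\bar R/\bar R^\perp$ is Lagrangian, so it defines a self-dual binary code of length 10. Every such code has a word of weight two [CS]. Hence $\Lambda$ meets $r+\bar R^\perp$ for some $r\in\Delta$. As $s\in\Lambda$, it contains $r$ or $r+v$, and both lie in $\Delta$. □

## 3. K3 surfaces with a section of order two

Fix a three-dimensional totally isotropic $A$ and put $N=N_A$, with dual lattice $N^*$. Each of the quadratic spaces $N^*/N=A^\perp/A$ and $N/2N^*$ is the space of even subsets of eight letters modulo complements. The anisotropic vectors are the pairs, the non-zero isotropic vectors are the splittings $4+4$, and the orthogonal group is $S_8$. The homomorphism $\mathrm O^+(N)\to S_8\times S_8$ is onto, since reflections give the transpositions of either factor. Let $\Gamma_0$ be its kernel.

The splittings $I,I^c$ of the first set of letters correspond to the four-dimensional totally isotropic $B\supset A$.

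The subspace $\sqrt2L/2N^*\cong V/A^\perp$ of $N/2N^*$ is maximal totally isotropic. It gives the second set of letters the structure of the affine space $\mathbb F_2^3$. The seven splittings into parallel planes $P,P^c$ correspond to the planes $p\subset A$. We also regard $p$ as the linear form on $\mathbb F_2^3$ that defines this splitting.

An element of $\mathrm O^+(N)$ lies in $\Gamma$ exactly when it acts affinely on the second set. If it fixes the first set pointwise and translates the second, its reduction lies in
$$U_A=\{g\in G:\ g\text{ acts trivially on }A\text{ and on }A^\perp/A\}.$$

A *datum* consists of a binary quartic $a$ and linear forms $\ell_1,\dots,\ell_8$ and $\lambda_j$ ($j\in\mathbb F_2^3$) such that
$$a^2=b+c,\qquad b=\prod\ell_i\neq0,\qquad c=\prod\lambda_j\ne0.$$
Data are taken modulo $\mathrm{SL}_2$ and modulo rescalings of the linear forms that preserve $b$ and $c$. A datum defines the 2-isogenous elliptic surfaces
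$$Y:\ y^2=x(x^2+2ax+b),\qquad Y^\vee:\ y^2=x(x^2-2ax+c)$$
over the $t$-line, with the two-form $dx\,dt/y$. For very general data both are K3 surfaces. Their Néron–Severi lattice is the sum of $U$ and the Nikulin lattice, and their transcendental lattice is isomorphic to $N$ [GS, §4].

**3.1 Proposition.** *The inverse of the period map attaches to each $z\in\tilde{\mathcal H}$ a datum, which locally depends holomorphically on $z$. The forms $a,b,c$ have weights $2,4,4$, and $\mathrm O^+(N)$ permutes the linear forms through $S_8\times S_8$. The part of $\tilde{\mathcal H}/\Gamma_0$ where $b$ has no triple root is mapped biholomorphically onto the variety of data with this property.*

*Proof.* The roots of $b$ correspond to the eight pairs of roots of the Nikulin lattice. Their permutation group maps isomorphically onto the orthogonal group of the discriminant form [GS, §1]. So the roots of $b$ are labelled by the first set of letters. By the Torelli theorem, two very general points give the same $(a,b)$ exactly when they are equivalent under $\mathrm O^+(N)$.

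The isogenies place the transcendental lattice of $Y^\vee$ between $\sqrt2N$ and $N/\sqrt2$, with index $2^6$ over the former. It is integral and $\mathrm O^+(N)$-invariant. Since $N/2N^*$ is irreducible, it equals $\sqrt2N^*$. So the roots of $c$ are labelled by the second set.

For arbitrary $z$, the summand $U$ defines an elliptic fibration with a section, whose Weierstrass coefficients are locally holomorphic in $z$. The section of order two and the labelled roots are single valued off a hypersurface and satisfy monic equations. Hence they extend holomorphically. The weights follow by rescaling the two-form.

If $b$ has no triple root, the Weierstrass model is minimal, so every such datum occurs. Before division by $\mathrm{SL}_2$, these data form the fibre product of two finite coverings of a smooth space of pairs $(a,b)$. Both coverings have smooth total space, and their branch divisors have no common component. The product is Cohen–Macaulay and smooth in codimension one, hence normal. Its points are stable for $\mathrm{SL}_2$. Our map to the quotient has finite fibres and is generically injective, so Zariski's main theorem applies. □

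Write $[ij]=\det(\ell_i,\ell_j)$.

**3.2 Lemma.** *The products $[ij][kl][mn][op]$ over the perfect matchings are non-zero multiples of star forms. If $A$ is admissible for $z$, then $b$ has no triple root, and one of these star forms is non-zero at $z$.*

*Proof.* The product has weight 4 and is $\Gamma[2]$-invariant. The inverse image in $A^\perp$ of its four pairs is a star, and the product changes sign under the reflections in the roots of this star. So it is divisible by the star form, and the quotient has weight 0.

If $A$ is admissible, the pairs represented by elements of $\Delta$ are mutually disjoint. Any other pair $ij$ lies in a matching that avoids them, so $[ij]\ne0$. □

### Seven quadratic tensors

For quartics $f,g$ put
$$f\cdot g=\tfrac12\bigl(f(t)g(t')+f(t')g(t)\bigr).$$
This is a symmetric tensor of rank at most two. Let $\langle f,g\rangle$ be the invariant bilinear form on quartics. With $c_P=\prod_{j\in P}\lambda_j$ and $b_I=\prod_{i\in I}\ell_i$, define
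$$\Pi_p=c_P\cdot c_{P^c},\qquad K_p=a\cdot a-\Pi_p,\qquad K_p-b_I\cdot b_{I^c}=(t-t')^2\,\Omega_{p,I}.$$
Then $\Omega_{p,I}$ is a symmetric tensor on the three-dimensional space of binary quadratic forms. The discriminant turns it into a self-adjoint $3\times3$ matrix.

**3.3 Proposition.** *The function $\operatorname{tr}\Omega_{p,I}^2$ is a quadratic polynomial in the forms of $\mathcal V$.*

*Proof.* Let $B$ correspond to $I$, and let $A,A',A''$ be the three subspaces strictly between $p$ and $B$. Write $b=b_1b_2$ and $c=c_1c_2$ for the two splittings.

By 3.1, $F_A$ is an invariant polynomial of weight 4 in $(a,b)$. So it is a non-zero multiple of $\langle a,a\rangle$, and the factor does not depend on $A$. The forms
$$f'=F_{A'}-F_A,\qquad f''=F_{A''}-F_A$$
lie in $\mathcal V$. They are linearly independent, as one sees from the supports of the Weil invariants.

Elements of $\mathrm O^+(N)$ preserving both splittings preserve $N_p$ and $N_B$, so they permute $f'$ and $f''$. Hence $f'+f''$ and $f'f''$ are functions on
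$$\mathcal Q=\{(a,b_1,b_2,c_1,c_2):\ a^2=b_1b_2+c_1c_2\},$$
holomorphic outside codimension two. The cone $\mathcal Q$ is a complete intersection of dimension 16, and it is normal by the argument in 3.1. So both functions are polynomials, of degrees 2 and 4.

We show that they are invariant under the group $\mathrm{SO}(3)$ acting on $(c_1,a,c_2)$ and preserving $a\cdot a-c_1\cdot c_2$. Put $Q_\xi=c_1\xi^2-2a\xi+c_2$. The substitution $x=c_1\xi$ turns $Y^\vee$ into $y^2=\xi Q_\xi(t)$. This is a genus one fibration over the $\xi$-line with a bisection. Up to constants, its Jacobian has the Weierstrass coefficients $\xi^2\langle Q_\xi,Q_\xi\rangle$ and $\xi^3j(Q_\xi)$, where $j$ is the cubic invariant. It has two fibres $\mathrm I_0^*$.

The transcendental lattice of a genus one K3 surface embeds in that of its Jacobian, with index equal to the least degree of a multisection ([Ke], [Hu, Ch. 11]). For very general data, a comparison of determinants shows that the index is 2 and that the Jacobian has Néron–Severi lattice $U\oplus D_4\oplus D_4$. The resulting overlattice of $\sqrt2N^*$ is invariant under the monodromy $S_4\times S_4$ of the roots of $c_1$ and $c_2$. So it is $\sqrt2N_p^*$, which is the same for $A$ and $A'$.

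Every isometry of the discriminant form of $D_4\oplus D_4$ lifts to the lattice. By the Torelli theorem, the Jacobians attached to $A$ and $A'$ are therefore isomorphic as elliptic surfaces with two-form. After rescaling or interchanging $c_1',c_2'$ we get
$$\pi(Q')=\pi(Q),\qquad\text{where }\ \pi(Q)=\bigl(\langle Q_\xi,Q_\xi\rangle,\ j(Q_\xi)\bigr)\in\mathbb C^{12}.$$
In particular $2\langle a,a\rangle+\langle c_1,c_2\rangle$ is the same for $Q$ and $Q'$. Hence
$$3\langle a',a'\rangle-3\langle a,a\rangle=k(Q')-k(Q),\qquad k(Q)=\langle a,a\rangle-\langle c_1,c_2\rangle.$$

Our group $\mathrm{SO}(3)$ acts by substitutions in $\xi$. It preserves $k$, and $\pi$ is equivariant. Since $\pi(Q)$ determines the period, the general fibre of $\pi$ consists of finitely many orbits under substitutions in $t$. So along a very general $\mathrm{SO}(3)$-orbit $k(Q')$ takes only finitely many values, and hence is constant. Thus $f'$ is constant along the orbit, and so is $f''$.

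The same argument with $Y$ and $N_B$ gives invariance under the group $\mathrm{SO}(3)$ acting on $(b_1,a,b_2)$. These two groups and the interchange of $b_1,b_2$ generate $\mathrm O(5)$. By the first fundamental theorem of invariant theory, $f'+f''$ and $f'f''$ are polynomials in $a\cdot a-b_1\cdot b_2-c_1\cdot c_2$, that is, in $\Omega=\Omega_{p,I}$. They are $\mathrm{SL}_2$-invariant, so
$$f'+f''=\kappa\operatorname{tr}\Omega,\qquad f'f''=\mu\operatorname{tr}\Omega^2+\nu(\operatorname{tr}\Omega)^2.$$
Since $f'$ and $f''$ are independent, $\kappa\ne0$ and $\mu\ne0$. □

**3.4 Lemma.** *Suppose that $b$ has no triple root at $z$. If all forms of $\mathcal V$ take the same values at $z$ and $z'$, the two data can be normalized to have the same $\ell_i$ and the same $K_p$. If all forms have zero derivative along a tangent vector at $z$, then after normalization $\delta\ell_i=0$ and $\delta K_p=0$.*

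*Proof.* Any four of the $\ell_i$ admit a non-zero product of two brackets. So the star forms of 3.2 determine which roots coincide, the cross ratios, and the scale of $b$. This gives the statement on the $\ell_i$.

The difference $D$ of the two tensors $\Omega_{p,I}$ is now independent of $I$. By 3.3, $\operatorname{tr}(D\Omega_{p,I})$ is independent of $I$. The same holds for $D=\delta\Omega_{p,I}$. Take the double difference of $b_I\cdot b_{I^c}$ under the exchanges $i\leftrightarrow j$ and $k\leftrightarrow l$. It equals $[ij][kl](t-t')^2\,\ell_m\ell_n\cdot\ell_o\ell_p$. So $D$ is orthogonal to $\ell_m\ell_n\cdot\ell_o\ell_p$ for any four distinct indices. Any five of the $\ell_i$ span the linear forms, so the four factors can be replaced one after another by arbitrary linear forms. Hence $D=0$. □

**3.5 Lemma.** *If $c$ is an eighth power and its root is not a root of $b$, then $A$ is not admissible.*

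*Proof.* The Weierstrass model of $Y$ has a singularity $A_7$ away from the curves that generate the generic Néron–Severi lattice. So $N\cap z^\perp$ contains a lattice $A_7$. The sublattice $A_7\cap\sqrt2L$ contains $2A_7$, has index at most 8, and has norms divisible by 4. It therefore comes from a doubly even code of length 8 and dimension at least 4, which is the Hamming code. So it is $\sqrt2E_7$ and has index 8. Hence $A_7$ maps onto $N/\sqrt2L=A$, which gives $E_7\subset R$ and $A\subset\bar E_7$. □

## 4. Binary forms

In this section we fix a datum whose $b$ has no triple root. Let $s_j$ be the root of $\lambda_j$. The fibres of $j\mapsto s_j$ are called *level sets*. We compare the datum with a second one, marked by a tilde, or with a first order variation $\delta$.

**4.1 Lemma.** *Let $m,n$ be non-zero quartics whose span contains $a$. Suppose that $m\cdot n=\Pi_p-\tilde\Pi_p$ for all $p$, or that $m\cdot n=\delta\Pi_p$ for all $p$. Then there is no quadratic form $\psi$ with $\psi^2\mid c$ such that $(m\cdot n)(s,t')$ vanishes identically in $t'$ at each root $s$ of $\psi$.*

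*Proof.* Two indices lie on the same side of exactly three of the seven splittings. Therefore
$$\tfrac17\sum_p\Pi_p(t+\varepsilon,t-\varepsilon)=c-\varepsilon^2c''/14+O(\varepsilon^4).$$
The right side is linear in $c$. Comparing with the expansion of $m\cdot n$ gives
$$2m''n-3m'n'+2mn''=0.$$
At a root $s$ of $\psi$ both $m$ and $n$ vanish, say to orders $i,j\in\{1,2,3,4\}$. The leading term gives $2i(i-1)-3ij+2j(j-1)=0$, which forces $i,j\ge3$. So $\psi$ has only one root, and $c$ vanishes there to order at least 4. Then so does $b=a^2-c$, a contradiction. □

For $\tau\ne0$ in $\mathbb F_2^3$, let $\psi_0,\dots,\psi_3$ be the quadratic forms $\lambda_j\lambda_{j+\tau}$, regarded as points of $\mathbb P^2$. The expression
$$L_{ij}=\frac{\psi_i(t)\psi_j(t')-\psi_j(t)\psi_i(t')}{t-t'}$$
is linear in $1,\ t+t',\ tt'$. It is the equation of the line joining $\psi_i$ and $\psi_j$. The differences of the three $\Pi_p$ with $p(\tau)=0$ are $\pm\frac12(t-t')^2$ times
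$$L_{01}L_{23},\qquad L_{02}L_{13},\qquad L_{03}L_{12}.$$
So the $K_p$ determine these three conics. The conics distinguish three cases.

(i) The four points are distinct and not collinear. The conics are pairs of distinct lines, and they determine the four points.

(ii) The points are not collinear and two of them coincide. One conic is zero. The others are pairs of distinct lines meeting at the double point.

(iii) The points are collinear. Each conic is zero or a double line.

**4.2 Lemma.** *If (iii) holds for all $\tau$, then $c$ has one of the following forms, with $\lambda',\lambda''$ not proportional to $\lambda$:*
$$\lambda^6\lambda'\lambda'',\qquad\lambda^4\lambda'^4\ \text{(the level sets being planes)},\qquad\lambda^7\lambda',\qquad\lambda^8.$$
*In the first case the non-zero conics are the double tangent at $\lambda^2$ to the conic of squares. In the second they are the double line through $\lambda^2$ and $\lambda'^2$. In the last two cases all conics vanish.*

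*Proof.* Suppose no root has multiplicity at least 4. Then for each $\tau$ the $\psi_i$ span a pencil without base point. This gives an involution of $\mathbb P^1$ taking $s_j$ to $s_{j+\tau}$. There are at least three distinct roots, so we obtain an embedding $\mathbb F_2^3\subset\mathrm{PGL}_2(\mathbb C)$. This is impossible.

Put a root of multiplicity at least 4 at infinity, and let $S$ be the set of the other indices. If $i\ne j$ lie in $S$ and $\tau=i+j$, then one $\psi_k$ has no root at infinity and another has both roots there. Collinearity then means that $S+\tau=S$ and that $s_k+s_{k+\tau}$ is constant on $S$. So either $|S|\le2$, or $S$ is a plane on which $s_k$ is constant. The conics can now be read off. □

**4.3 Proposition.** *Let a second datum have the same $b$ and the same $K_p$. Then one of the following holds.*

*a) $c$ is an eighth power, and its root is not a root of $b$.*

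*b) $\tilde a=\pm a$, and $\tilde s_j=s_{j+\tau}$ for a fixed $\tau$.*

*Proof.* Put $m=a-\tilde a$ and $n=a+\tilde a$, so that $m\cdot n=\Pi_p-\tilde\Pi_p$ for all $p$. Suppose first that $m,n\ne0$.

If $s$ is a multiple root of both $c$ and $\tilde c$, some $p$ separates two of its indices in each datum. Then $\Pi_p(s,t')=\tilde\Pi_p(s,t')=0$. By 4.1, $c$ and $\tilde c$ therefore have no common factor $\psi^2$ with $\psi$ quadratic. This excludes (ii) and the first two cases of 4.2. In case (i) we get $\tilde c=\kappa c$, and $\kappa=1$ since the conics agree. This contradicts $mn=c-\tilde c\ne0$.

There remains $\Pi_p=\lambda^4\cdot\lambda^3\mu$ and $\tilde\Pi_p=\tilde\lambda^4\cdot\tilde\lambda^3\tilde\mu$, with $\lambda,\tilde\lambda$ independent and $\mu,\tilde\mu$ linear. The quartics divisible by $\lambda^3$ and those divisible by $\tilde\lambda^3$ form independent subspaces. So the ranks of $\Pi_p$ and $\tilde\Pi_p$ add up to the rank of $m\cdot n$, and both are 1. Thus $c$ is an eighth power and $a\in\langle\lambda^4,\tilde\lambda^4\rangle$. If $b$ vanished at the root of $\lambda$, it would be a multiple of $\lambda^8$. This gives a).

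Now let $\tilde a=\pm a$, so that $\tilde\Pi_p=\Pi_p$. Consider the characteristic functions of corresponding level sets. Their Fourier coefficients at $p$ agree up to a sign $\epsilon_p$, which does not depend on the level set. A subset of $\mathbb F_2^3$ is determined up to translation by the absolute values of its Fourier coefficients, as one checks for sizes at most 4. So we may assume that one chosen level set is the same for both data.

If this set has odd size, none of its Fourier coefficients vanishes, and all $\epsilon_p$ equal 1. If it is $\{j,j+\tau\}$, then $\epsilon_p=1$ whenever $p(\tau)=0$. So $\tilde s$ arises from $s$ by exchanging the values within some of the three other $\tau$-pairs. After a translation by $\tau$, at most one pair is affected. If one is, then $\epsilon_p=-1$ for all $p$ with $p(\tau)=1$, which again means translation by $\tau$. In the remaining cases there are at most two level sets, and the claim is clear. □

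Let $\Sigma$ be the group of affine maps of $\mathbb F_2^3$ that preserve every level set. It is transitive on any level set that is a plane or has at least six elements.

**4.4 Proposition.** *Let $a\ne0$. Consider a first order variation with $\delta b=0$ and $\delta K_p=0$ for all $p$, such that $j\mapsto\delta s_j$ is $\Sigma$-invariant. Then $\delta a=0$ and all $\delta s_j=0$.*

*Proof.* Suppose $\delta a\ne0$, and apply 4.1 with $m=2a$ and $n=\delta a$. The conics are constant to first order. Hence so are the two lines of any conic of rank two.

In case (i), each $\psi_i$ is an intersection of two such lines, so it is constant up to scale. Then $\delta c=0$, contradicting $\delta c=2a\,\delta a$. In case (ii), the two coinciding points are both constant. For a splitting $p$ separating them, $\delta\Pi_p$ vanishes at their roots, contradicting 4.1.

In the cases of 4.2, the $\Sigma$-invariance shows that the variation preserves the displayed shape of $c$. In the first two cases the double line fixes the root of $\lambda$ to first order. In the third case a motion of this root would give $\delta\Pi_p$ rank three, which is impossible. In the fourth, $\delta\Pi_p$ is $\lambda^4$ times a quartic divisible by $\lambda^3$. In every case $\psi=\lambda^2$ contradicts 4.1.

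So $\delta a=0$, $\delta c=0$ and $\delta\Pi_p=0$. Let $\eta$ be the function $j\mapsto\delta s_j$ on a level set $S$, extended by zero. Its sum is zero. If $c_P$ and $c_{P^c}$ are not proportional, then $\delta\Pi_p=0$ makes $\delta c_P$ proportional to $c_P$, and so $\hat\eta(p)=0$. Thus $\hat\eta$ is supported on those $p$ that bisect every level set.

Suppose $\eta\ne0$. Then $|S|$ is even and $\Sigma$ is not transitive on $S$. If $S=\{j,j+\tau\}$, all four $p$ with $p(\tau)=1$ bisect every level set. Then translation by $\tau$ lies in $\Sigma$, a contradiction. Otherwise $S$ has four elements and is not a plane. Its complement is then $S+\tau$ for some $\tau$, and $S$ is bisected only by the $p$ with $p(\tau)=0$. So $\eta$ has period $\tau$ and must vanish. □

The datum of $iz$ arises from that of $z$ by changing the sign of $a$. Combining 3.1, 3.2, 3.4, 3.5 and 4.3 we obtain:

**4.5 Proposition.** *Let $A$ be admissible for $z$, and let $F(z')=F(z)$ for all $F\in\mathcal V$. Then $z'=gz$ or $z'=g(iz)$, with $g\in\Gamma$ and $\bar g\in U_A$.*

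## 5. Stabilizers

By 4.5, $H\subset U_AG_z$ for every admissible $A$. Applying this to $h^{-1}$ and using 2.2, we get
$$h\alpha\in G_z\alpha\qquad\text{for all }h\in H\text{ and all tame }\alpha.\tag{$*$}$$

**5.1 Lemma.** *If $h\in H$ preserves $\bar R_i$, then it preserves $\Delta_i$.*

*Proof.* This is trivial for $A_1$. For $A_2,\dots,A_5$, for $D_4,D_5,D_6$ and for type $E$, the set $\Delta_i$ consists of all anisotropic vectors of $\bar R_i$ outside the radical. The remaining types have rank at least 6, so $G_z$ preserves $\Delta_i$.

For $A_6,A_7,D_7,D_8$, every non-zero functional on $\bar R_i$ is induced by a tame vector, because the bilinear form on $\bar R_i^\perp$ is not zero. By $(*)$, $h$ preserves the number of elements of $\Delta_i$ on which a functional is non-zero. Fourier inversion gives $h\Delta_i=\Delta_i$.

For $A_{m-1}$ and $D_m$ with $m\ge9$, $(*)$ shows that $h$ preserves the set of vectors of weight four. An anisotropic vector has weight 2, 6 or 10. It is an ordered sum of two vectors of weight four in $2\binom{m-2}3$, $20(m-6)$ or $0$ ways respectively; for $D_m$ these numbers are doubled. For $m=9,10,11$ the first number differs from the other two. □

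**5.2 Lemma.** *Let $h\in G$ fix $\bar R_i^\perp$ pointwise and preserve $\Delta_i$. Then either $h\in\bar W_i$, or $R_i$ is one of $A_5,A_9,D_6,D_{10}$ and $h\in\bar W_i\sigma_\rho$, where $\rho$ is anisotropic and lies in the radical.*

*Proof.* The images of the simple roots lift to roots with the same diagram. The diagram is a tree, so their signs can be adjusted, and $h$ agrees on $\bar R_i$ with an automorphism of $R_i$. Modulo $\pm W_i$ this can only be a diagram automorphism of $D_{2k}$. It is trivial because $h$ fixes the radical.

So we may assume that $h$ also fixes $\bar R_i$. Then $h-1$ maps the dual of the radical to the radical, and $(hx-x,x)=q(hx-x)$. If the radical has dimension one, such $h$ form the group generated by $\sigma_\rho$ when $q(\rho)=1$, and the trivial group otherwise. For $D_4$ and $D_8$ they form a group of order two. For $D_6$ and $D_{10}$ they form the group $\langle\sigma_\rho,\sigma_{\rho+v}\rangle$ of order four. The element $-1\in W_i$ accounts for the whole group in the cases $A_1,E_7,D_4,D_8$, and for $\sigma_\rho\sigma_{\rho+v}$ in the cases $D_6,D_{10}$. □

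**5.3 Proposition.** *We have $H=G_z$, unless $R=D_{10}$. In that case $H=G_z\cup\sigma_sG_z$ and $\sigma_s\notin G_z$. Moreover $\sigma_s$ then preserves the values at $z$ of all forms in $\mathcal V^+$.*

*Proof.* Let $h\in H$. We may multiply $h$ by elements of $G_z$.

**Case 1: $R_1$ is $E_7$ or $E_8$.** The isotropic vectors span $\bar R_1$, so $h\bar R_1=\bar R_1$ by $(*)$. We may assume that $h$ preserves $\bar E_7$ for a fixed $E_7\subset R_1$. Put $M=E_7^\perp\cong U\oplus U\oplus A_1$; its domain is the Siegel half plane $\mathbb H_2$.

The stabilizer of $\bar E_7$ in $G$ is an extension of $\mathrm{Sp}_6(\mathbb F_2)\times\mathrm{Sp}_4(\mathbb F_2)$ by the class of $-1_{E_7}$. So it is the image of $W(E_7)\times\mathrm O^+(M)$, and $hz$ is again represented over $\mathbb H_2$. Elements of the Siegel group $\Gamma_2[2]$ extend to $\Gamma[2]$, with a suitable sign on $E_7$.

The forms of weight 4 for $\Gamma_2[2]$ make up a 15-dimensional space and embed $\mathbb H_2/\Gamma_2[2]$ [Ig1]. This variety has 15 zero-dimensional cusps, so by 1.1 all these forms are restrictions from $\mathcal V$. Hence $h\in G_z$.

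**Case 2: $R_1$ is $D_9$ or $D_{10}$.** The vectors of weight four span $\bar R_1$. So $h$ preserves $\bar R_1$, and by 5.1 it preserves $\Delta_1$.

For $D_9$, $\gamma$ does not exist. The space
$$A=\langle e_1+e_2+e_3+e_4,\ \ e_5+e_6+e_7+e_8,\ \ e_1+e_2+e_5+e_6\rangle\subset\bar R_1$$
is admissible, so we may assume $h\in U_A$. Then $(h-1)\bar R_1^\perp\subset A\cap\bar R_1^\perp=0$, and $h\in\bar W$ by 5.2.

For $D_{10}$, either $h$ or $\bar\gamma h$ fixes $\bar R^\perp$ pointwise. So $h\in G_z\cup\sigma_sG_z$ by 5.2. Conversely, $F\circ\sigma_s-F$ is a combination of star forms of stars through $s$, for every $F\in\mathcal V^+$. By 2.3 c) it vanishes at $z$. The only elements of $G_z$ trivial on $\bar R$ are $1$ and $\sigma_s\sigma_{s+v}$, so $\sigma_s\notin G_z$.

**Case 3: all other $R$.** If $\gamma$ exists and stabilizes a component, call that component $R_1$. Otherwise let $R_1$ have maximal rank. The other components have rank at most 5 and are not stabilized by $\gamma$.

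*Step 1. We may assume $(h-1)V\subset\bar R$.* By $(*)$, every tame vector lies in one of the subspaces $\{x:(h-g)x\in\bar R\}$ with $g=1$ or $g=\bar\gamma$. If both are proper, their complement contains an affine subspace of codimension two. The sum of $(-1)^q$ over an affine subspace has absolute value at most 64. So this subspace contains at least 480 isotropic vectors. But at most $67\cdot4=268$ isotropic vectors fail to be tame. This proves the claim.

Write $h-1=\sum T_i$ with $T_i:V\to\bar R_i$. Call a tame $\alpha$ a *test vector* if $\gamma$ does not exist or if $\alpha$ is not orthogonal to $\Theta$. In the latter case $\bar\gamma\alpha\not\equiv\alpha\bmod\bar R$. So $h\alpha\in\bar W\alpha$ for every test vector.

*Step 2. $T_i$ vanishes on $\bar R_i^\perp$.* Let $i\ne1$. Clearly $T_i$ kills the test vectors in $\bar R_i^\perp$, and we show that these span. If $\gamma$ exists, then $\Theta\not\subset\bar R_i$, since $\Theta$ is $\gamma$-stable. So if the test vectors did not span, an affine subspace of $\bar R_i^\perp$ of codimension at most two would contain no tame vector.

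The bilinear form has rank at least 6 on $\bar R_i^\perp$. Hence $q$ has degree two on this affine subspace and vanishes on at least a quarter of it. That is at least $1/16$ of $\bar R_i^\perp$. But the functionals violating tameness account for at most $11/512$ of $\bar R_i^\perp$, a contradiction.

Now let $Y_i$ be the orthogonal complement of $\bigoplus_{j\ne i}\bar R_j$. For $i\ne1$, $y\in Y_i$ and $x\in\bar R_i^\perp$ we have $(hy-y,hx)=(y,x-hx)=0$. As $h$ preserves $\bar R_i^\perp$, this gives $hy-y\in\bar R_i$, so $T_1Y_i=0$. These $Y_i$ and $\bar R^\perp$ span $\bar R_1^\perp$. This settles $i=1$.

*Step 3.* The map $h_i=1+T_i$ is orthogonal. Indeed $q(h_ix)-q(x)$ depends only on $x$ modulo $\bar R_i^\perp$ and vanishes on $Y_i$. We have $h=\prod h_i$. By 5.1 and 5.2 we may assume that each $h_i$ is $1$ or a reflection $\sigma_\rho$, the latter only for $R_i=A_5,A_9,D_6$.

Suppose $h_i=\sigma_\rho$. Consider a functional on $\bar R_i$ that cuts out $A_4$, $A_2\oplus A_6$ or $D_5$ respectively, and let $\alpha$ induce it. Then $h_i\alpha=\alpha+\rho$. The stabilizer of the functional in $W_i$ is generated by reflections fixing $\alpha$ and, for $D_6$, by one further element that adds $v$ to $\alpha$. So $h_i\alpha\notin\bar W_i\alpha$, and $\alpha$ cannot be a test vector.

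If $\gamma$ does not exist, we can make $\alpha$ a test vector by adding an element of $\bar R_i^\perp$. If there is $\theta\in\Theta\setminus\bar R_i$, we can arrange $(\alpha,\theta)=1$ and then add $\theta$ to make $\alpha$ isotropic. Both contradict the previous paragraph.

There remains $\Theta\subset\bar R_i$. By 1.2 c) this means $R_i=D_6$, $\Theta=\langle v\rangle$, and $R$ of rank 10. The other components are interchanged in pairs and have no radical, so $R=D_6\oplus A_2\oplus A_2$ and $h=\sigma_\rho$. Then all star forms of stars through $\rho$ vanish at $z$. But the graph of a symplectic isomorphism from $\bar D_6/\bar R^\perp$ to $\bar A_2\oplus\bar A_2$ gives a Lagrangian containing $\rho$ and no element of $\Delta$. This contradiction shows $h=1$. □

## 6. The differential

**6.1 Proposition.** *The forms of $\mathcal V$ define an immersion at every point of $\mathcal H/\Gamma[2]$.*

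*Proof.* They have no common zero there, by 2.2 and 3.2.

Suppose first that $R$ has no component $E_8$. By 1.2 b) it suffices to show that the common kernel $\mathcal K$ of the differentials at $z$ is zero. The tangent space of $\tilde{\mathcal H}$ is the sum of its $W$-fixed part and the pairwise inequivalent irreducible modules $R_i\otimes\mathbb C$. The space $\mathcal K$ is $W$-stable, and by 2.3 a) it contains no $R_i\otimes\mathbb C$. So $\mathcal K$ is fixed by $W$. For $R=D_{10}$ the fixed part is $\mathbb Cz$, and we are done.

Otherwise there is an admissible $A$ with $a\ne0$. Indeed, if $a=0$, then $z$ and $iz$ have the same datum. Then $\gamma$ exists and can be chosen trivial on $A$, so $A\perp\Theta$. Take $\theta\ne0$ in $\Theta$. By 1.2 c), a big component can now only be $E_7$, and $\theta\notin\bar E_7$. So there is a tame $\alpha$ with $(\alpha,\theta)=1$; we add $\theta$ if necessary to make it isotropic. Any admissible $A\ni\alpha$ has $a\ne0$.

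Let $\delta$ be the derivative along a vector of $\mathcal K$. By 3.4 we have $\delta\ell_i=0$ and $\delta K_p=0$. By 3.1, each element of $\Sigma$ is induced by an element of $\Gamma$ that fixes $z$ and the labelling of the $\ell_i$. This element lies in $W$, so $j\mapsto\delta s_j$ is $\Sigma$-invariant. By 4.4 the datum is constant to first order.

Every $\Gamma$-invariant holomorphic function near $z$ is a holomorphic function of the datum, so its derivative vanishes. The differentials of these functions separate the $W$-fixed tangent vectors. Hence $\mathcal K=0$.

Now let $R\supset E_8$. Use tube coordinates $(\tau_1,\tau_2,u)$ with $u\in E_8\otimes\mathbb C$, so that our point has $u=0$. Locally $X$ is the quotient by $u\mapsto-u$. Its cotangent space is spanned by $d\tau_1$, $d\tau_2$ and the quadratic forms in $u$. We must obtain all of it from forms vanishing at the point.

By 2.3 b), some star form has leading term $(r_1,u)(r_2,u)$ with orthogonal roots $r_1,r_2$. Its $W(E_8)$-translates give all harmonic quadratic forms.

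By 1.1, the restrictions of $\mathcal V$ to $u=0$ fill the nine-dimensional space spanned by the products $g_1(\tau_1)g_2(\tau_2)$ of elliptic forms of weight 4 and level 2. Each $g_k$ can be chosen to be non-zero, or to have a simple zero, at the given point. This yields $d\tau_1$ and $d\tau_2$ modulo quadratic forms.

Finally, let both factors have a simple zero. The Fourier coefficients of a form in $\mathcal V$ are supported on isotropic vectors. So its Laplacian in $u$ is a non-zero multiple of its mixed derivative in $\tau_1,\tau_2$, which does not vanish at the point. The form therefore gives a non-harmonic quadratic form in $u$. □

## 7. The boundary

The boundary of $X$ consists of one curve of level two for each totally isotropic plane $p\subset V$. The three cusps of this curve are the non-zero vectors of $p$.

**7.1 Proposition.** *The forms of $\mathcal V$ have no common zero on the boundary. They separate the boundary points from each other and from the interior points.*

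*Proof.* By 1.1 they restrict to all elliptic forms of weight 4 and level 2. So each curve is embedded as a conic in the plane spanned by the images of its cusps. Any six cusps have independent images, so two of these conics meet only in the image of a common cusp.

The pointwise stabilizer of $p$ in $G$ fixes the restriction of every form in $\mathcal V$ to the curve. Its order is $2^{17}|\mathrm O(\mathbb F_2^8)|>10^{13}$. For an interior point, 5.3 gives $|H|\le4|W|\le4|W(A_2\oplus E_8)|<10^{11}$. □

**7.2 Proposition.** *The embedding dimension of $X$ at every boundary point is at least 9450.*

*Proof.* By semicontinuity we may consider a point $\tau$ of an open boundary curve. Its stabilizer in $\Gamma[2]$ is generated by $-1$, by $-1_{E_8}$ and by the Eichler transformations with even parameters. So the local functions are the convergent series
$$\sum_{k\ge0}\phi_k(\tau_1,u)e^{\pi ik\tau_2},$$
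where $\phi_k(\tau_1,2u)$ is an even theta function of order $2k$ for the principally polarized abelian variety $E_8\otimes\mathbb C/(\tau_1E_8+E_8)$. Here we take $E_8$ positive definite.

The cotangent space therefore maps onto the space of even theta functions of order four modulo products of theta functions of order two. By the addition formula [Ig2], the dimension of this quotient is the number of vanishing even theta constants
$$\theta[m,n]=\sum_{x\in E_8+m/2}e^{\pi i\tau(x,x)+\pi i(x,n)},\qquad m,n\in E_8/2E_8.$$

Take $m=2e_1$ and $n=e_1+e_2+e_3+e_4$. The coset consists of the vectors of $\mathbb Z^8\cup(\mathbb Z+\frac12)^8$ with odd coordinate sum. Interchanging the first four coordinates with the last four changes the sign of each term, so $\theta[m,n]=0$. The orbit of $(m,n)$ under $W(E_8)$ consists of the $135\cdot70=9450$ ordered bases of totally isotropic planes. □

## 8. The image in projective space

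Following [FS1, §9], we call two points of $\mathcal H/\Gamma[2]$ *companions* if their positive planes are related by an element of $\mathrm O(L)\setminus\Gamma$ that is trivial modulo 2.

The description of $L$ at the end of §1 shows that the planes of the $D_{10}$-points form one orbit under $\mathrm O(L)$. The reflection in $h_1$ preserves such a plane, lies outside $\Gamma$ and reduces to $\sigma_s$. So the $D_{10}$-points of $X$ form a single $G$-orbit, and the companion of such a point $x$ is $\sigma_sx$. Its stabilizer is $G_z$, of order $2^{10}\cdot10!$.

**8.1 Theorem.** *Let $\varphi$ be the map from $X$ to $\mathbb P^{713}$ or $\mathbb P^{714}$ given by a basis of $\mathcal V$ or of $\mathcal V^+$. It is a finite morphism with the following properties.*

*a) Two distinct points have the same image if and only if they are companion $D_{10}$-points. There are $2^{12}\cdot3^4\cdot7\cdot11\cdot17\cdot31$ such pairs.*

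*b) The map is an immersion exactly at the points of $\mathcal H/\Gamma[2]$.*

*Consequently $\varphi$ maps the complement of the $D_{10}$-points in $\mathcal H/\Gamma[2]$ isomorphically onto the normal locus of $\varphi(X)$.*

*Proof.* There is no base point, by 3.2 and 7.1. The line bundle is ample, so $\varphi$ is finite.

Let two interior points have the same image under $\mathcal V$. Choose representatives $z,z'$ at which all forms of $\mathcal V$ agree. By 4.5, after replacing $z'$ by $iz'$ if necessary, $z'=hz$ modulo $\Gamma[2]$ with $h\in H$. By 5.3 the two points are equal or are companion $D_{10}$-points. Conversely, 5.3 shows that such companions are distinct and have the same image even under $\mathcal V^+$. The boundary is covered by 7.1. The number of pairs is $|G|/(2^{11}\cdot10!)$, where
$$|G|=2^{31}\cdot3^8\cdot5^2\cdot7^2\cdot11\cdot17\cdot31.$$

Part b) follows from 6.1 and 7.2, since $9450>714$.

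Thus $X$ is the normalization of $\varphi(X)$. It maps isomorphically exactly over the points that have a single preimage at which $\varphi$ is an immersion. □

**8.2 Corollary.** *For all sufficiently large $r$, the products of $r$ forms from $\mathcal V^+$ do not span the modular forms of weight $4r$ for $\Gamma[2]$. In particular, the ring of modular forms of weight divisible by 4 is not generated by $\mathcal V^+$.*

*Proof.* For large $r$ the forms of weight $4r$ embed $X$, while the products do not. □

## 9. Final remark

The conjecture in [FS2] has a second part: the quadratic relations of [FS1] should be the defining relations among the forms. Theorem 8.1 describes the image of $X$, but we do not decide whether these quadrics cut it out. Nor does the theorem settle the corresponding question on the fibres of Kondo's map for Enriques surfaces. Our reconstruction uses all seven tensors $K_p$, and in Kondo's case it would have only three of them.

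## References

[Bo] Borcherds, R.: *Automorphic forms with singularities on Grassmannians*, Invent. Math. **132**, 491–562 (1998)

[CM] Clingher, A., Malmendier, A.: *On the duality of F-theory and the CHL string in seven dimensions*, Comm. Math. Phys. **393** (2022)

[CS] Conway, J. H., Sloane, N. J. A.: *Sphere packings, lattices and groups*, Grundlehren **290**, Springer (1988)

[FS1] Freitag, E., Salvati Manni, R.: *Modular forms for the even unimodular lattice of signature (2,10)*, J. Algebraic Geom. **16** (2007). Sections are cited from arXiv:math/0511433.

[FS2] Freitag, E., Salvati Manni, R.: *Octavic theta series*, arXiv:1408.4537

[GS] van Geemen, B., Sarti, A.: *Nikulin involutions on K3 surfaces*, Math. Z. **255**, 731–753 (2007)

[HU] Hashimoto, K., Ueda, K.: *The ring of modular forms for the even unimodular lattice of signature (2,10)*, arXiv:1406.0332

[Hu] Huybrechts, D.: *Lectures on K3 surfaces*, Cambridge University Press (2016)

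[Ig1] Igusa, J.: *On Siegel modular forms of genus two II*, Amer. J. Math. **86**, 392–412 (1964)

[Ig2] Igusa, J.: *Theta functions*, Grundlehren **194**, Springer (1972)

[Ig3] Igusa, J.: *On the variety associated with the ring of Thetanullwerte*, Amer. J. Math. **103**, 377–398 (1981)

[Ke] Keum, J.: *A note on elliptic K3 surfaces*, Trans. Amer. Math. Soc. **352**, 2077–2086 (2000)

[Ko1] Kondo, S.: *The moduli space of Enriques surfaces and Borcherds products*, J. Algebraic Geom. **11**, 601–627 (2002)

[Ko2] Kondo, S.: *The moduli space of 8 points on $\mathbb P^1$ and automorphic forms*, arXiv:math/0504233

[Koi] Koike, K.: *The projective embedding of the configuration space X(2,8)*, preprint (2005)

[Lo] Looijenga, E.: *The smoothing components of a triangle singularity II*, Math. Ann. **269**, 357–387 (1984)
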